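\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Mk}{\mathcal M_\kappa}
\newcommand{\Nw}{\mathcal N}
\newcommand{\add}{\mathsf{add}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\Lc}{\mathsf{Lc}}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\leqT}{\preceq_{\mathrm T}}
\newcommand{\eqT}{\cong_{\mathrm T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pow}{\mathrm{pow}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Val}{Val}

\numberwithin{equation}{section}
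\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{claim}[equation]{Claim}
\newtheorem{question}[equation]{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Separating the higher localization cardinals]
{Separating the localization cardinals of the higher Cicho\'n diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be strongly inaccessible. We use a quantitative form of linkedness to control localization numbers along iterations with supports of size ${<}\kappa$. We show that the two partial slalom numbers can differ from $\add(\Mk)$ and $\cof(\Mk)$, which was left open by Brendle, Brooke-Taylor, Friedman and Montoya. We also determine exactly which assignments of regular values to the numbers $\bb_h(\in^*)$ can be forced.
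\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper contributes to the independence theory of the higher Baire space $\kappa^\kappa$. It deals with the cardinals that play the role of the additivity and the cofinality of the null ideal there, and it solves two problems about them that go back to~\cite{BBFM}.

By Bartoszy\'nski's theorem (see~\cite[Sec.~2.3]{BJ}), $\add(\Nw)$ is the least size of a subset of $\omega^\omega$ that no slalom localizes, and $\cof(\Nw)$ is the dual number. Brendle, Brooke-Taylor, Friedman and Montoya~\cite{BBFM} used this description to extend Cicho\'n's diagram to inaccessible cardinals.

Throughout, $\kappa$ is strongly inaccessible, and $\Mk$ is the ideal of unions of $\kappa$ many nowhere dense subsets of $2^\kappa$ in the ${<}\kappa$-box topology. We put $\nm\alpha:=\max\{|\alpha|,\aleph_0\}$. The phrase ``for all large $\gamma$'' means ``for all $\gamma$ in a final segment of $\kappa$''.

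\begin{definition}
A \emph{width} is a non-decreasing function $h\colon\kappa\to\kappa$ such that each $h(\gamma)$ is a cardinal ${\geq}\nm\gamma$. A \emph{type} is a width or one of the two symbols $\partial$ and $\kappa$. Let
\[
K_h(\gamma):=[\kappa]^{\leq h(\gamma)},\qquad
K_\partial(\gamma):=[\kappa]^{\leq\nm\gamma}\cup\{\kappa\},\qquad
K_\kappa(\gamma):=[\kappa]^{<\kappa}.
\]
For a type $x$, an \emph{$x$-slalom} is a function $\varphi\in\prod_{\gamma<\kappa}K_x(\gamma)$ such that $\varphi(\gamma)\neq\kappa$ for unboundedly many $\gamma$. Write $f\in^*\varphi$ when $f(\gamma)\in\varphi(\gamma)$ for all large $\gamma$, and set
\begin{align*}
\bb_x&:=\min\{|F|\mid F\subseteq\kappa^\kappa\text{ and no $x$-slalom $\varphi$ has }\forall f\in F\colon f\in^*\varphi\},\\
\dd_x&:=\min\{|D|\mid D\text{ is a set of $x$-slaloms and }\forall f\in\kappa^\kappa\ \exists\varphi\in D\colon f\in^*\varphi\}.
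\end{align*}
\end{definition}

The basic widths are $\id(\gamma):=\nm\gamma$ and $\pow(\gamma):=2^{\nm\gamma}$. If the value $\kappa$ is read as ``undefined'', the $\partial$-slaloms are the \emph{partial slaloms}. In~\cite{BBFM}, $\bb_h$ and $\bb_\partial$ are written $\bb_h(\in^*)$ and $\bb_\kappa(\mathsf p{\in^*})$. The numbers $\bb_\kappa$ and $\dd_\kappa$ are the usual bounding and dominating numbers. By~\cite[Sec.~3]{BBFM}, every width $h$ satisfies
\[
\kappa^+\leq\bb_h\leq\bb_\partial\leq\add(\Mk)\leq\bb_\kappa\leq\dd_\kappa\leq\cof(\Mk)\leq\dd_\partial\leq\dd_h\leq2^\kappa .
\]

It was shown in~\cite{BBFM} that each of $\bb_h<\bb_\partial$, $\dd_\partial<\dd_h$ and $\dd_\pow<\dd_\id$ is consistent. Van der Vlugt~\cite{vdV} separated $\kappa$ many of the $\dd_h$ by products of Sacks-like posets. Baumhauer, Goldstern and Shelah~\cite{BGS} compared the slalom numbers with the characteristics of a higher null ideal. Benhamou and Switzer~\cite{BS}, working at a measurable cardinal, proved that two of the $\bb_h$ can differ. Ros{\l}anowski~\cite{Ros} obtained further results on localization at inaccessible cardinals, including models with $2^\kappa=\kappa^{++}$. A survey of the area is~\cite{vdV2}. To our knowledge, the following problems have remained open.
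\begin{enumerate}[label=\rm(Q\arabic*)]
\item\label{Q1} Is $\bb_\partial<\add(\Mk)$ consistent? Is $\cof(\Mk)<\dd_\partial$ consistent?
\item\label{Q2} Which values can the cardinals $\bb_h$ take simultaneously?
\end{enumerate}
Problem~\ref{Q1}, which~\cite{BBFM} leaves open, asks whether the higher Bartoszy\'nski--Raisonnier--Stern inequalities can be strict in their sharpest form. Problem~\ref{Q2} is the general form of the question from that paper whether $\bb_h$ depends on~$h$.

The obstacle, as explained in~\cite[Sec.~1]{BBFM}, is that the preservation theory of Judah and Shelah~\cite{JS} and Brendle~\cite{Br} breaks down at limit stages of cofinality ${<}\kappa$. The substitute used there is a form of $\kappa$-centeredness. It cannot solve~\ref{Q1}, because the poset adding a partial slalom has that property, just as the poset adding a dominating function does.

Our starting point is the $\sigma$-$\bar\rho$-linkedness of Cardona, Repick\'y and Shelah~\cite[Sec.~4]{CRS}, which develops ideas of Kamo and Osuga~\cite{KO} and of Brendle and Mej\'ia~\cite{BrM}. They keep $\add(\Nw)$ small without centeredness, by counting. Suppose that many conditions force different values into one level of a slalom. It is then enough that \emph{more of them than the width of that level} have a common extension. We carry out this count for a whole ${<}\kappa$-support iteration at once. The conditions we count are copies of a single condition under bounded changes of the generic object. The outcome is a simultaneous version of Hechler's theorem for all the localization relations.

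\begin{definition}\label{def:frame}
A \emph{frame} consists of a set $W$ of widths, a non-empty set $S$, and preorders $\leq_x$ on $S$ for $x\in W\cup\{\partial,\kappa\}$, such that:
\begin{enumerate}[label=\rm(F\arabic*)]
\item\label{F1} for each $x$, every subset of $S$ of size ${\leq}\kappa$ has a $\leq_x$-upper bound, but $S$ has none;
\item\label{F2} the relations $\leq_x$ are linearly ordered by inclusion, and ${\leq_h}\subseteq{\leq_\partial}\subseteq{\leq_\kappa}$ for $h\in W$;
\item\label{F3} if $h,g_j\in W$ and ${\leq_h}\subsetneq{\leq_{g_j}}$ for all $j<\kappa$, then
\begin{equation}\label{star}
\{\alpha<\kappa\mid\forall j<\alpha\colon h(\alpha)<g_j(\alpha)\}\text{ is stationary.}\tag{$\star$}
\end{equation}
\end{enumerate}
\end{definition}

Let $\Lc_x$ be the relational system given by $\kappa^\kappa$, the $x$-slaloms and $\in^*$. Call a poset \emph{mild} if it is $\kappa^+$-cc and adds no sequences of ordinals of length ${<}\kappa$. Mild posets preserve cofinalities and the inaccessibility of $\kappa$.

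\begin{main}\label{thmA}
For every frame there is a mild poset forcing $\add(\Mk)=\bb_\kappa$, $\cof(\Mk)=\dd_\kappa$, and that $\Lc_x$ is Tukey equivalent to $\la S,\leq_x\ra$ for all $x\in W\cup\{\partial,\kappa\}$.
\end{main}

For the dominating relation alone, results of this kind are due to Hechler~\cite{He} at $\omega$ and to Cummings and Shelah~\cite{CS} at uncountable cardinals. Burke and Kada~\cite{BK} treated the null ideal. We derive three consistency results from Theorem~\ref{thmA}.

\begin{main}\label{thmB}
Let $W$ be a set of widths. For $x\in W\cup\{\partial,\kappa\}$ let $\theta_x\leq\lambda_x$ be cardinals such that $\theta_x>\kappa$ is regular and $\lambda_x^{<\theta_\kappa}=\lambda_x$. Put $J_x:=[\theta_x,\lambda_x]$ and assume:
\begin{enumerate}[label=\rm(\roman*)]
\item the $J_x$ are linearly ordered by inclusion, and $J_h\supseteq J_\partial\supseteq J_\kappa$ for $h\in W$;
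\item \eqref{star} holds whenever $h,g_j\in W$ and $J_{g_j}\subsetneq J_h$ for all $j<\kappa$.
\end{enumerate}
Then a mild poset forces $\add(\Mk)=\theta_\kappa$, $\cof(\Mk)=\lambda_\kappa$, and $\bb_x=\theta_x$ and $\dd_x=\lambda_x$ for all $x\in W\cup\{\partial,\kappa\}$.
\end{main}

For example, under GCH take $W=\{\id,\pow\}$ and the values $\kappa^{+2},\dots,\kappa^{+9}$. This gives a model of
\[
\kappa^+<\bb_\id<\bb_\pow<\bb_\partial<\add(\Mk)<\cof(\Mk)<\dd_\partial<\dd_\pow<\dd_\id ,
\]
which answers both parts of~\ref{Q1}. The next theorem answers~\ref{Q2} for regular values.

\begin{main}\label{thmC}
Let $\theta$ assign a regular cardinal $\theta(h)>\kappa$ to every width $h$ of the ground model. The following are equivalent.
\begin{enumerate}[label=\rm(\arabic*)]
\item In some cofinality-preserving forcing extension, $\kappa$ is inaccessible and $\bb_h=\theta(h)$ for all widths $h$ of the ground model.
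\item \eqref{star} holds whenever $h$ and $g_j$ are widths with $\theta(h)<\theta(g_j)$ for all $j<\kappa$.
\end{enumerate}
\end{main}

\begin{main}\label{thmD}
Assume GCH, and let $\lambda=\aleph_\lambda$ have cofinality ${>}\kappa$. Then a mild poset forces that $2^\kappa=\lambda$ and that the $\dd_h$ take $2^\kappa$ different values. If $\lambda$ is inaccessible, the same is true for the $\bb_h$ in place of the $\dd_h$.
\end{main}

None of these theorems assumes more about $\kappa$ than inaccessibility.

\emph{Plan of the paper.} Section~\ref{sec:pre} fixes notation and lists the known facts we use. Section~\ref{sec:it} builds the iteration associated with a frame. Section~\ref{sec:link} contains the linkedness property and the preservation theorem. Theorems~\ref{thmA}--\ref{thmD} are proved in Section~\ref{sec:app}, and Section~\ref{sec:open} lists some questions.

\section{Preliminaries}\label{sec:pre}

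The ground model is $V$, and $q\leq p$ means that $q$ is the stronger condition. The length of a sequence $s$ is $\lh(s)$.

A \emph{relational system} is a triple $R=\la X,Y,\sqsubset\ra$ with ${\sqsubset}\subseteq X\times Y$. The number $\bb(R)$ is the least size of a subset of $X$ with no $\sqsubset$-bound in $Y$. The number $\dd(R)$ is the least size of a subset of $Y$ that contains a bound for each member of $X$. We write $R\leqT R'$ if there are maps $\Psi_-\colon X\to X'$ and $\Psi_+\colon Y'\to Y$ such that $\Psi_-(a)\sqsubset'b$ implies $a\sqsubset\Psi_+(b)$. \emph{Tukey equivalence}, $R\eqT R'$, means that $R\leqT R'\leqT R$. It implies $\bb(R)=\bb(R')$ and $\dd(R)=\dd(R')$. A preorder $\la S,\leq\ra$ is identified with $\la S,S,\leq\ra$.

\begin{fact}\label{fact:pres}
If $\la S,\leq\ra$ is as in~\ref{F1}, then $\kappa^+$-cc posets preserve $\bb(S,\leq)$ and $\dd(S,\leq)$.
\end{fact}

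\begin{proof}
Both numbers exceed $\kappa$. A subset of $S$ of size $\mu\geq\kappa$ in the extension is covered by a subset of $S$ of size $\mu$ from $V$.
\end{proof}

Two functions in $\kappa^\kappa$ \emph{match} if they agree on an unbounded set. In the next fact, (1) is due to Landver and (2) to Blass, Hyttinen and Zhang.

\begin{fact}[{\cite[Sec.~3]{BBFM}, see also~\cite{Br2}}]\label{fact:meager}
For strongly inaccessible $\kappa$:
\begin{enumerate}[label=\rm(\arabic*)]
\item $\cov(\Mk)$ is the least size of a set $F\subseteq\kappa^\kappa$ such that no function matches all members of $F$;
\item $\non(\Mk)$ is the least size of a set $F\subseteq\kappa^\kappa$ such that every function matches some member of $F$;
\item $\add(\Mk)=\min\{\bb_\kappa,\cov(\Mk)\}$ and $\cof(\Mk)=\max\{\dd_\kappa,\non(\Mk)\}$.
\end{enumerate}
\end{fact}

The following notions let us treat all types together.

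\begin{definition}
Let $x$ be a type.
\begin{enumerate}[label=\rm(\arabic*)]
\item An \emph{$x$-promise} is a function $\psi\in\prod_{\gamma<\kappa}K_x(\gamma)$ with $\psi(\gamma)\neq\kappa$ for all large $\gamma$.
\item The \emph{join} $\bigvee_ia_i$ of fewer than $\kappa$ members of $K_x(\gamma)$ is their union, if the union lies in $K_x(\gamma)$. Otherwise the join is $\kappa$ when $x=\partial$, and $\emptyset$ when $x$ is a width. Promises are joined pointwise.
\item The \emph{capacity} $\cp_x(\gamma)$ is $x(\gamma)$ if $x$ is a width, and $\kappa$ otherwise.
\end{enumerate}
\end{definition}

The join of fewer than $\kappa$ many $x$-promises is an $x$-promise. If at most $\cp_x(\gamma)$ members of $K_x(\gamma)$ are joined, then the join includes each of them. The function $\cp_x$ is non-decreasing and $\cp_x(\gamma)\geq\nm\gamma$. Finally, $|K_x(\gamma)|=\kappa$.

\section{An iteration with partial memory}\label{sec:it}

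Fix a frame for this section and the next. Each step of our iteration adds a slalom, and its side conditions may refer only to a prescribed set of earlier steps. This design follows~\cite{He,CS} and the partial memory iterations of~\cite{Sh}.

Enumerate $S$ as $\{w_i\mid i<|S|\}$ and let $\rk(z):=\min\{i\mid z\leq_\kappa w_i\}$. By~\ref{F2}, $z\leq_xz'$ implies $\rk(z)\leq\rk(z')$. Enumerate $S\times(W\cup\{\partial,\kappa\})$ as $\la(z_\eta,x_\eta)\mid\eta<\Lambda\ra$ so that $\rk(z_\eta)$ is non-decreasing. We call $z_\eta$ the \emph{label} and $x_\eta$ the \emph{type} of the coordinate $\eta$, and we write $K_\eta$ and $\cp_\eta$ for $K_{x_\eta}$ and $\cp_{x_\eta}$. Define
\begin{align*}
M_x(z)&:=\{\zeta<\Lambda\mid z_\zeta\leq_xz\},\\
A_\eta&:=\{\zeta\in M_{x_\eta}(z_\eta)\mid\rk(z_\zeta)<\rk(z_\eta)\}\subseteq\eta .
\end{align*}
The set $A_\eta$ is the \emph{memory} of $\eta$.

\begin{lemma}\label{lem:mem}
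\begin{enumerate}[label=\rm(\arabic*)]
\item If $\zeta\in A_\eta$ and ${\leq_{x_\zeta}}\subseteq{\leq_{x_\eta}}$, then $A_\zeta\subseteq A_\eta$.
\item For all $z$ and $x$ there is a coordinate $\eta(z,x)$ of type $x$ with $M_x(z)\subseteq A_{\eta(z,x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from transitivity. For (2), use~\ref{F1} to choose $w\not\leq_\kappa w_{\rk(z)}$ and a $\leq_x$-upper bound $z'$ of $z$ and $w$. Then $\rk(z')\geq\rk(z)$. Equality would give $w\leq_\kappa z'\leq_\kappa w_{\rk(z)}$, so $\rk(z')>\rk(z)$. The coordinate of $(z',x)$ is as required.
\end{proof}

We shall evaluate side conditions at several generic objects, so we use explicit codes in place of names.

\begin{definition}
A \emph{point} is a sequence $e=\la e_\eta\mid\eta<\Lambda\ra$, in $V$ or in an extension, with $e_\eta\in\prod_{\gamma<\kappa}K_\eta(\gamma)^V$.
\begin{enumerate}[label=\rm(\arabic*)]
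\item \emph{Events} are the formulas of $V$ built from the atoms ``$e_\eta(\gamma)=a$'', for $a\in K_\eta(\gamma)$, by negations and by conjunctions and disjunctions of length ${\leq}\kappa$.
\item A \emph{term} is a family $\tau=\la E_{\gamma,i}\mid\gamma,i<\kappa\ra\in V$ of events. Its value at $e$ is the function $\tau(e)$ given by $\tau(e)(\gamma):=\{i\mid E_{\gamma,i}\text{ is true of }e\}$.
\item The \emph{support} of an event or a term is the set of coordinates occurring in it. It has size ${\leq}\kappa$.
\item An \emph{$\eta$-term} is a term with support contained in $A_\eta$. By convention, its value is replaced by the constant function $\emptyset$ whenever it is not an $x_\eta$-promise.
\end{enumerate}
\end{definition}

The statements ``$\tau(e)(\gamma)=a$'' for $a\in K_\eta(\gamma)$ and ``$\tau(e)$ is an $x_\eta$-promise'' are events. So the corrected value in (4) is again given by a term with the same support.

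We often use the following consequence of $\kappa^{<\kappa}=\kappa$. Suppose that fewer than $\kappa$ quantities each range over a ground model set of size $\kappa$, and that each statement ``this quantity equals $a$'' is an event. Then every property of these quantities that is coded in $V$ is an event, with no new coordinates in its support. Indeed, take the disjunction over all tuples of values that have the property. This translation is correct in every extension with no new ${<}\kappa$-sequences. In particular, in such extensions the join of fewer than $\kappa$ many $\eta$-terms $\tau_i$ is computed by an $\eta$-term $\bigvee_i\tau_i$.

\begin{definition}
We define $\PP_\delta$ by recursion on $\delta\leq\Lambda$. A condition is a function $p$ with $\dom p\in[\delta]^{<\kappa}$ and $p(\eta)=(s^p_\eta,\tau^p_\eta)$. Here the \emph{stem} $s^p_\eta$ belongs to $\prod_{\gamma<\alpha}K_\eta(\gamma)$ for some $\alpha<\kappa$, and $\tau^p_\eta$ is an $\eta$-term. Let $\dot e_\eta$ name the union of the stems at $\eta$ of the conditions in the generic filter.

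We set $q\leq p$ if $\dom p\subseteq\dom q$ and, for each $\eta\in\dom p$, we have $s^p_\eta\subseteq s^q_\eta$ and $q\re\eta$ forces in $\PP_\eta$ that
\[
\tau^p_\eta(\dot e)(\gamma)\subseteq
\begin{cases}
s^q_\eta(\gamma)&\text{for }\lh(s^p_\eta)\leq\gamma<\lh(s^q_\eta),\\
\tau^q_\eta(\dot e)(\gamma)&\text{for }\gamma\geq\lh(s^q_\eta).
\end{cases}
\]
Put $\PP:=\PP_\Lambda$.
\end{definition}

By induction, $\leq$ is a preorder. If $p\in\PP_\delta$ and $r\leq p\re\eta$ in $\PP_\eta$, then $r\cup p\re[\eta,\delta)\leq p$. Hence $\PP_\eta$ is a complete suborder of $\PP_\delta$, and $p\mapsto p\re\eta$ is a projection.

Let $\la p_i\mid i<\mu\ra$, with $\mu<\kappa$, be conditions whose stems form a chain at each coordinate. Their \emph{meet} is the condition $q$ with domain $\bigcup_i\dom p_i$ and
\[
q(\eta):=\Bigl(\bigcup_is^{p_i}_\eta,\ \bigvee_i\tau^{p_i}_\eta\Bigr),
\]
where $i$ ranges over the indices with $\eta\in\dom p_i$.

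\begin{lemma}\label{lem:basic}
Let $\delta\leq\Lambda$.
\begin{enumerate}[label=\rm(\arabic*)]
\item Let $q$ be the meet of $\la p_i\mid i<\mu\ra$ in $\PP_\delta$, and assume $|\mu|\leq\cp_\eta(\lh(s^q_\eta))$ for all $\eta\in\dom q$. If the stems at each coordinate are equal, or if the sequence is decreasing, then $q\leq p_i$ for all $i$.
\item For each $\alpha<\kappa$, the conditions whose stems all have length ${\geq}\alpha$ are dense in $\PP_\delta$.
\item $\PP_\delta$ adds no ${<}\kappa$-sequences of ordinals, and it forces $\dom\dot e_\eta=\kappa$ for $\eta<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by simultaneous induction on $\delta$. By (3) for $\eta<\delta$, joins of $\eta$-terms are computed correctly in the $\PP_\eta$-extension.

(1) By the capacity assumption, $\tau^q_\eta(\dot e)(\gamma)$ includes each $\tau^{p_i}_\eta(\dot e)(\gamma)$ for $\gamma\geq\lh(s^q_\eta)$. This settles the case of equal stems. For a decreasing sequence, we show by induction on $\eta$ that $q\re\eta\leq p_i\re\eta$ for all $i$. Suppose $\lh(s^{p_i}_\eta)\leq\gamma<\lh(s^q_\eta)$, and take $j>i$ with $\gamma<\lh(s^{p_j}_\eta)$. Then $p_j\re\eta$, and hence $q\re\eta$, forces $\tau^{p_i}_\eta(\dot e)(\gamma)\subseteq s^{p_j}_\eta(\gamma)=s^q_\eta(\gamma)$.

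(2) Let $\la\eta_i\mid i<\mu\ra$ enumerate $\dom p$ increasingly. We may assume $\alpha\geq\mu$. We build a decreasing sequence of conditions $r_i\leq p\re(\eta_i+1)$ in $\PP_{\eta_i+1}$ with all stems of length ${\geq}\alpha$. At step $i$, the meet of the earlier $r_j$ lies in $\PP_{\eta_i}$ and extends $p\re\eta_i$, by (1). By the induction hypothesis, it has an extension in $\PP_{\eta_i}$ that decides $\tau^p_{\eta_i}(\dot e)\re\alpha$ and has all stems of length ${\geq}\alpha$. Add the coordinate $\eta_i$ with the term $\tau^p_{\eta_i}$ and the stem $s^p_{\eta_i}$, prolonged by the decided values if it is shorter than $\alpha$. This defines $r_i$. The meet of all the $r_i$ is the required extension of $p$.

(3) Given $\mu<\kappa$ many open dense sets, meet them along a decreasing sequence of conditions whose stems have length ${\geq}\mu$. Use (2) at successor steps and (1) at limits. The last assertion follows from (2), since a new coordinate can always be added to a condition.
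\end{proof}

A condition $p$ is \emph{flat of height $\beta$} if all its stems have length $\beta$ and $|\dom p|\leq\nm\beta$.

\begin{lemma}\label{lem:flat}
Every condition has flat extensions of arbitrarily large height. The meet of a decreasing sequence of fewer than $\kappa$ flat conditions with strictly increasing heights is a lower bound of the sequence. It is flat, and its height is the supremum of their heights.
\end{lemma}

\begin{proof}
Given $p$ and $\alpha_0$, choose $p\geq p_0\geq p_1\geq\cdots$ and $\alpha_0<\alpha_1<\cdots$ as follows. The stems of $p_n$ have length ${\geq}\alpha_n$, and $\alpha_{n+1}$ exceeds these lengths and $|\dom p_n|$. The meet of the $p_n$ is flat of height $\sup_n\alpha_n$. For the second part, let $\mu$ be the length of the sequence and $\beta$ the supremum of the heights. Then $|\mu|\leq\nm\beta$, so Lemma~\ref{lem:basic}(1) applies and the domain of the meet has size ${\leq}\nm\beta$.
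\end{proof}

A point is \emph{generic} if it equals $\dot e[G]$ for some $\PP$-generic filter $G$ over $V$. As usual, an assertion that some generic point has a property means that some condition forces this property. A point $e$ \emph{satisfies} $p$ if, for all $\eta\in\dom p$,
\[
s^p_\eta\subseteq e_\eta\quad\text{and}\quad\tau^p_\eta(e)(\gamma)\subseteq e_\eta(\gamma)\text{ for all }\gamma\geq\lh(s^p_\eta).
\]
Note that ``$e$ satisfies $p$'' is an event.

\begin{lemma}\label{lem:gen}
$\PP$ is mild and forces $2^\kappa\leq(|\Lambda|^\kappa)^V$. If $G$ is generic and $e=\dot e[G]$, then:
\begin{enumerate}[label=\rm(\arabic*)]
\item $p\in G$ iff $e$ satisfies $p$, so $V[G]=V[e]$;
\item every function $\kappa\to\mathcal P(\kappa)$ in $V[e]$ is $\tau(e)$ for some term $\tau$;
\item if $\tau$ is an $\eta$-term, then $\tau(e)(\gamma)\subseteq e_\eta(\gamma)$ for all large $\gamma$;
\item $e_\eta$ is an $x_\eta$-slalom.
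\end{enumerate}
\end{lemma}

\begin{proof}
Among $\kappa^+$ conditions, two have the same stems on their common domain, by the $\Delta$-system lemma. They are compatible by Lemma~\ref{lem:basic}(1). So $\PP$ is mild. The bound on $2^\kappa$ follows from (2), as there are at most $|\Lambda|^\kappa$ terms.

(1) Let $p\in G$. For each $\gamma$, some $q\leq p$ in $G$ has all stems longer than $\gamma$, so $e$ satisfies $p$.

Conversely, let $q$ force that $\dot e$ satisfies $p$, and let $r\leq q$. It is enough to show that $r$ is compatible with $p$. We may assume that $\dom p\subseteq\dom r$ and that the stems of $r$ are longer than those of $p$. Let $\eta\in\dom p$. Then $s^p_\eta\subseteq s^r_\eta$, and $r$ forces $\tau^p_\eta(\dot e)(\gamma)\subseteq s^r_\eta(\gamma)$ for $\lh(s^p_\eta)\leq\gamma<\lh(s^r_\eta)$. This statement depends only on $\dot e\re\eta$, so $r\re\eta$ forces it in $\PP_\eta$. Replacing $\tau^r_\eta$ by $\tau^r_\eta\vee\tau^p_\eta$ for $\eta\in\dom p$ gives a common extension of $r$ and $p$.

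(2) Given a name $\dot\varphi$ and $\gamma,i<\kappa$, take a maximal antichain deciding ``$i\in\dot\varphi(\gamma)$''. Let $E_{\gamma,i}$ say that $e$ satisfies one of its members that force this statement.

(3) The conditions whose term at $\eta$ has the form $\tau'\vee\tau$ are dense.

(4) Only the type $\partial$ needs an argument. Given $p$ with $\eta\in\dom p$ and $\alpha\geq\lh(s^p_\eta)$, extend $p\re\eta$ to force $\tau^p_\eta(\dot e)(\gamma)\neq\kappa$ for a specific $\gamma\geq\alpha$ and to decide $\tau^p_\eta(\dot e)\re(\gamma+1)$. Prolong $s^p_\eta$ by the decided values.
\end{proof}

\begin{lemma}\label{lem:patch}
Let $e$ be a generic point. If a point $e'\in V[e]$ differs from $e$ at fewer than $\kappa$ places $(\eta,\gamma)$, then $e'$ is generic.
\end{lemma}

\begin{proof}
The set $D$ of these places, together with the values of $e$ and $e'$ on it, lies in $V$. For $(\eta,\gamma)\in D$, let $\pi_{\eta,\gamma}$ be the transposition of $K_\eta(\gamma)$ that exchanges $e_\eta(\gamma)$ and $e'_\eta(\gamma)$. At all other places let $\pi_{\eta,\gamma}$ be the identity. This defines an involution $\pi$ of points and of stems. It acts on terms by replacing each atom ``$e_\eta(\gamma)=a$'' with ``$e_\eta(\gamma)=\pi_{\eta,\gamma}(a)$''. Thus $(\pi\tau)(\pi y)=\tau(y)$ for every point $y$. Put $(\pi p)(\eta):=(\pi s^p_\eta,\pi\tau^p_\eta)$.

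Let $O_\delta$ be the set of $p\in\PP_\delta$ such that $\eta\in\dom p$ and $\gamma<\lh(s^p_\eta)$ whenever $(\eta,\gamma)\in D$ and $\eta<\delta$. It is open dense and closed under $\pi$. We show by induction on $\delta$ that $\pi$ is an order automorphism of $O_\delta$. Note that it then carries a generic filter with point $y$ to a generic filter with point $\pi y$.

Let $q\leq p$ in $O_\delta$ and $\eta\in\dom p$. By the induction hypothesis, the point of a $\PP_\eta$-generic filter containing $(\pi q)\re\eta$ has the form $\pi y$, where $y$ is the point of a generic filter containing $q\re\eta$. The values of $\pi\tau^p_\eta$ and $\pi\tau^q_\eta$ at $\pi y$ are those of $\tau^p_\eta$ and $\tau^q_\eta$ at $y$. Since $p\in O_\delta$, the stems $\pi s^q_\eta$ and $s^q_\eta$ agree from $\lh(s^p_\eta)$ on. Hence $\pi q\leq\pi p$.

The case $\delta=\Lambda$ shows that $e'=\pi e$ is generic.
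\end{proof}

\section{Forcing the localization numbers small}\label{sec:link}

For a coordinate $\xi$ of type $\kappa$ and a point $e$, define $c^e_\xi\in\kappa^\kappa$ by $c^e_\xi(\gamma):=\sup e_\xi(\gamma)$. Throughout this section we fix
\[
x\in W\cup\{\partial,\kappa\},\qquad z\in S,\qquad M:=M_x(z),\qquad\xi\notin M\text{ of type }\kappa .
\]
Our aim is to show that no $x$-slalom computed by a term from $e\re M$ localizes $c^e_\xi$.

\begin{definition}
Let $p\in\PP$, let $e$ be a generic point satisfying $p$, and let $\beta<\kappa$. Put
\[
\Val(p,e,\beta):=\{c^{e'}_\xi(\beta)\mid e'\in V[e]\text{ is generic, satisfies }p,\text{ and }e'\re M=e\re M\}.
\]
We say that $p$ is \emph{$\mu$-linked at $(e,\beta)$} if $|\Val(p,e,\beta)|\geq\mu$.
\end{definition}

For different $v$, the statements ``$p$ holds and $c_\xi(\beta)=v$'' exclude each other. The definition says that $\mu$ of them are jointly compatible as far as the coordinates in $M$ can tell. The cardinal $\mu$ plays the part of the number $\rho_n(k)$ in~\cite{CRS}.

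\begin{theorem}\label{thm:link}
Let $p\in\PP$ and $\alpha<\kappa$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $x=\kappa$, there are $\beta\geq\alpha$ and a generic $e$ satisfying $p$ such that $p$ is $\kappa$-linked at $(e,\beta)$.
\item If $x=h\in W$, there are $\beta\geq\alpha$ and a generic $e$ satisfying $p$ such that $p$ is $h(\beta)^+$-linked at $(e,\beta)$.
\item If $x=\partial$ and $e$ is any generic point satisfying $p$, then $p$ is $\nm\beta^+$-linked at $(e,\beta)$ for all large $\beta$.
\end{enumerate}
\end{theorem}

To prove this we change $e_\xi(\beta)$. The change may violate the side conditions of $p$ at later coordinates, and we handle these coordinates in two ways. Call $\eta$ \emph{narrow} if ${\leq_{x_\eta}}\subseteq{\leq_x}$, and \emph{wide} otherwise. By~\ref{F2}, $\eta$ is wide iff ${\leq_x}\subsetneq{\leq_{x_\eta}}$. At narrow coordinates we repair the generic slalom. At wide coordinates the generic slalom will have room for all the changed side conditions at once.

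\begin{definition}
A \emph{schedule} is a $\subseteq$-increasing sequence $T=\la T_\gamma\mid\gamma<\kappa\ra\in V$ of sets of pairs $(\eta,\tau)$, with $\tau$ an $\eta$-term, such that $|T_\gamma|\leq\nm\gamma$ and $|\bigcup_\gamma T_\gamma|<\kappa$. For a schedule $T$, ordinals $\beta,v<\kappa$ and a generic point $e$, define $e'=R_{T,\beta,v}(e)$ by recursion on $\eta$:
\begin{enumerate}[label=\rm(R\arabic*)]
\item $e'_\xi(\beta):=e_\xi(\beta)\cup\{c^e_\xi(\beta)+v\}$, and $e'_\xi(\gamma):=e_\xi(\gamma)$ for $\gamma\neq\beta$.
\item If $\eta\neq\xi$ is wide, then $e'_\eta:=e_\eta$.
\item\label{R3} If $\eta\neq\xi$ is narrow, then $e'_\eta(\gamma)$ is the join of $e_\eta(\gamma)$ and all sets $\tau(e')(\gamma)$ such that $(\eta,\tau)\in T_\gamma$ and $\tau(e')(\gamma)\neq\tau(e)(\gamma)$.
\end{enumerate}
\end{definition}

The recursion is legitimate because an $\eta$-term only reads coordinates below $\eta$.

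\begin{lemma}\label{lem:repair}
Let $R=R_{T,\beta,v}$. The following hold for all generic $e$, with $e'=R(e)$.
\begin{enumerate}[label=\rm(\arabic*)]
\item $e_\eta(\gamma)\subseteq e'_\eta(\gamma)$ for all $\eta$ and $\gamma$. Moreover $c^{e'}_\xi(\beta)=c^e_\xi(\beta)+v$, $e'\re\xi=e\re\xi$ and $e'\re M=e\re M$.
\item If $\eta$ is narrow, $(\eta,\tau)\in T_\gamma$ and $\tau(e)(\gamma)\subseteq e_\eta(\gamma)$, then $\tau(e')(\gamma)\subseteq e'_\eta(\gamma)$.
\item $e'$ is generic.
\item If $\eta$ is wide and $\tau$ is an $\eta$-term, there is an $\eta$-term $\tau^R$, not depending on $e$, such that $\tau^R(e)=\tau(e')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At most $\nm\gamma$ sets are joined in~\ref{R3}, so the join includes each of them. This gives the first assertion, and the second is immediate. If $\eta\neq\xi$ and $e'\re A_\eta=e\re A_\eta$, then $e'_\eta=e_\eta$. By induction, $e'\re\xi=e\re\xi$. If $\eta\in M$ is narrow, then $A_\eta\subseteq M$, because $\zeta\in A_\eta$ implies $z_\zeta\leq_xz_\eta\leq_xz$. Since $\xi\notin M$ and the other wide coordinates are unchanged, induction gives $e'\re M=e\re M$.

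(2) If $\tau(e')(\gamma)=\tau(e)(\gamma)$, use (1). Otherwise $\eta\neq\xi$ by (1), and~\ref{R3} applies.

(3) Only $\xi$ and the coordinates mentioned in $T$ can change, and there are fewer than $\kappa$ of them. By Lemma~\ref{lem:patch}, it suffices to show by induction on $\eta$ that $e'_\eta(\gamma)=e_\eta(\gamma)$ for all large $\gamma$.

Let $\eta\neq\xi$ be narrow. By the induction hypothesis and the regularity of $\kappa$, $e'\re\eta$ is obtained from $e\re\eta$ by overwriting fewer than $\kappa$ places. These places and their new values form a set in $V$. In an $\eta$-term $\tau$, replace the atoms concerning these places by their truth values at $e'$. The result is an $\eta$-term whose value at $e$ is $\tau(e')$. By Lemma~\ref{lem:gen}(3), $\tau(e')(\gamma)\subseteq e_\eta(\gamma)$ for all large $\gamma$. Since $T$ mentions fewer than $\kappa$ terms, \ref{R3} changes nothing at large $\gamma$.

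(4) We show by induction on $\zeta\in A_\eta$ that each statement ``$R(e)_\zeta(\gamma)=a$'' is expressed by an event with support in $A_\eta$. If $\zeta=\xi$ or $\zeta$ is wide, the statement depends only on $e_\zeta(\gamma)$.

Otherwise ${\leq_{x_\zeta}}\subseteq{\leq_x}\subseteq{\leq_{x_\eta}}$, so $A_\zeta\subseteq A_\eta$ by Lemma~\ref{lem:mem}(1). Let $\sigma$ be a $\zeta$-term. Substituting the events given by the induction hypothesis for its atoms, we see that ``$\sigma(R(e))(\gamma)=a$'' is an event with support in $A_\eta$. Now $R(e)_\zeta(\gamma)$ is determined by fewer than $\kappa$ quantities: $e_\zeta(\gamma)$, and $\sigma(e)(\gamma)$ and $\sigma(R(e))(\gamma)$ for $(\zeta,\sigma)\in T_\gamma$. This completes the induction.

Finally, obtain $\tau^R$ by substituting these events for the atoms of $\tau$.
\end{proof}

By items (1) and (3), if $e$ satisfies $p$ and $R_{T,\beta,v}(e)$ satisfies $p$ for all $v<\mu$, then $p$ is $\mu$-linked at $(e,\beta)$.

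\begin{proof}[Proof of Theorem~\ref{thm:link}{\rm(a)} and {\rm(b)}]
Let $q\leq p$ be flat of height $\beta\geq\alpha$. Define a schedule by $T_\gamma:=\emptyset$ for $\gamma<\beta$ and $T_\gamma:=\{(\eta,\tau^q_\eta)\mid\eta\in\dom q\}$ for $\gamma\geq\beta$. Write $R_v:=R_{T,\beta,v}$. Let $q^v$ be the condition obtained from $q$ by replacing $\tau^q_\eta$ with $(\tau^q_\eta)^{R_v}$ at each wide $\eta\in\dom q$.

\begin{claim}\label{clm:copy}
If a generic point $e$ satisfies $q$ and $q^v$, then $R_v(e)$ satisfies $p$.
\end{claim}

\begin{proof}
Let $e'=R_v(e)$. No place $(\eta,\gamma)$ with $\gamma<\beta$ is changed, so $e'$ extends the stems of $q$. Let $\eta\in\dom q$ and $\gamma\geq\beta$. If $\eta$ is narrow, then $\tau^q_\eta(e')(\gamma)\subseteq e'_\eta(\gamma)$ by Lemma~\ref{lem:repair}(2). If $\eta$ is wide, then
\[
\tau^q_\eta(e')(\gamma)=(\tau^q_\eta)^{R_v}(e)(\gamma)\subseteq e_\eta(\gamma)\subseteq e'_\eta(\gamma),
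\]
because $e$ satisfies $q^v$. So $e'$ satisfies $q$. As $e'$ is generic, it satisfies $p$.
\end{proof}

If $x=\kappa$, no coordinate is wide. Then $q^v=q$ for all $v<\kappa$, and any generic point satisfying $q$ witnesses (a).

For (b) we choose $q$ with more care. By Lemma~\ref{lem:flat}, there is a decreasing sequence $\la q_i\mid i<\kappa\ra$ of flat extensions of $p$, with meets taken at limits, whose heights $\beta_i>\alpha$ are strictly increasing and continuous. Let $U$ be the set of wide coordinates in $\bigcup_i\dom q_i$ whose type is a width. We claim that for some $i$,
\begin{equation}\label{eq:cap}
\cp_\eta(\beta_i)\geq h(\beta_i)^+\quad\text{for all wide }\eta\in\dom q_i .
\end{equation}
Coordinates of type $\partial$ or $\kappa$ have capacity $\kappa$, so any $i$ works if $U=\emptyset$. Otherwise list $U$ as $\{\eta_j\mid j<\kappa\}$, possibly with repetitions. For club many $i$ we have $\beta_i=i$ and $U\cap\dom q_i\subseteq\{\eta_j\mid j<i\}$. By~\ref{F3}, one such $i$ satisfies $h(i)<x_{\eta_j}(i)$ for all $j<i$. This proves~\eqref{eq:cap}.

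Now take $q:=q_i$, $\beta:=\beta_i$ and $\mu:=h(\beta)^+$. The conditions $q$ and $q^v$, for $v<\mu$, have the same stems and differ only at wide coordinates. By~\eqref{eq:cap}, joining their terms at the wide coordinates gives a common extension $r$ of all of them. By Claim~\ref{clm:copy}, $p$ is $\mu$-linked at $(e,\beta)$ for every generic $e$ satisfying $r$.
\end{proof}

Part (c) needs a different argument, because a partial slalom may be undefined at the heights of the flat conditions we choose. We show instead that the changed points converge to $e$ so strongly that they eventually satisfy $p$.

\begin{proof}[Proof of Theorem~\ref{thm:link}{\rm(c)}]
Here every wide coordinate has type $\kappa$, by~\ref{F2}. The \emph{pairs} of a condition $r$ are the $(\eta,\tau^r_\eta)$ with $\eta\in\dom r$. Since $\PP$ is mild, closing off in $\omega$ steps yields a set $T^*\in V$ of at most $\kappa$ pairs with the following properties.
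\begin{itemize}
\item $T^*$ contains the pairs of $p$.
\item For $(\eta,\tau)\in T^*$ and $\delta<\kappa$, there is a maximal antichain of $\PP_\eta$ whose members decide $\tau(\dot e)\re\delta$ and have all their pairs in $T^*$.
\end{itemize}
Write $T^*$ as an increasing union of sets $T^*_\gamma$, for $\gamma<\kappa$, with $|T^*_\gamma|\leq\nm\gamma$. For $\beta<\kappa$ and $v<\nm\beta^+$, let $R_{\beta,v}:=R_{T,\beta,v}$ for the schedule $T=\la T^*_{\min\{\gamma,\beta\}}\mid\gamma<\kappa\ra$.

Let $e$ be a generic point satisfying $p$, and put $e^{\beta,v}:=R_{\beta,v}(e)$. Say that a statement holds for \emph{almost all} $(\beta,v)$ if it fails for fewer than $\kappa$ of these pairs. As $\kappa$ is inaccessible, this is the same as holding for all large $\beta$ and all $v<\nm\beta^+$. Such statements are closed under conjunctions of length ${<}\kappa$.

\begin{claim}
The following hold for every $\eta<\Lambda$.
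\begin{enumerate}[label=\rm(\roman*)]
\item If $(\eta,\tau)\in T^*$ and $\delta<\kappa$, then $\tau(e^{\beta,v})\re\delta=\tau(e)\re\delta$ for almost all $(\beta,v)$.
\item If $\delta<\kappa$, then $e^{\beta,v}_\eta\re\delta=e_\eta\re\delta$ for almost all $(\beta,v)$.
\item Let $(\eta,\tau)\in T^*$, and assume $\tau(e)(\gamma)\subseteq e_\eta(\gamma)$ for all $\gamma\geq\gamma_0$. Then almost all $(\beta,v)$ satisfy: $\tau(e^{\beta,v})(\gamma)\subseteq e^{\beta,v}_\eta(\gamma)$ for all $\gamma\geq\gamma_0$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $\eta$. Conditions have domains of size ${<}\kappa$, so (ii) and (iii) below $\eta$ imply:
\begin{enumerate}[label=$(*)_\eta$]
\item if $r\in\PP_\eta$ has its pairs in $T^*$ and $e$ satisfies $r$, then $e^{\beta,v}$ satisfies $r$ for almost all $(\beta,v)$.
\end{enumerate}

(i) The point $e$ satisfies some $r\in\PP_\eta$ that decides $\tau(\dot e)\re\delta$ and has its pairs in $T^*$. By $(*)_\eta$, almost all $e^{\beta,v}$ satisfy $r$. These points are generic, so by Lemma~\ref{lem:gen}(1) they give the value decided by $r$.

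(ii) For $\eta=\xi$ this holds whenever $\beta\geq\delta$. For wide $\eta\neq\xi$ it is trivial. For narrow $\eta\neq\xi$, apply (i) to the fewer than $\kappa$ pairs $(\eta,\tau)\in T^*_\delta$ and use~\ref{R3}.

(iii) By (i) and Lemma~\ref{lem:repair}(1), for each $\delta<\kappa$ almost all $(\beta,v)$ satisfy the desired inclusion on $[\gamma_0,\delta)$. So it suffices to find one $\delta\geq\gamma_0$ such that almost all $(\beta,v)$ satisfy it on $[\delta,\kappa)$.

If $\eta$ is narrow, take $\delta\geq\gamma_0$ with $(\eta,\tau)\in T^*_\delta$. Lemma~\ref{lem:repair}(2) gives the inclusion whenever $\beta,\gamma\geq\delta$.

If $\eta$ is wide, put
\[
\psi(\gamma):=\bigcup_{\beta,v}\tau(e^{\beta,v})(\gamma)=\bigcup_{\beta,v}\tau^{R_{\beta,v}}(e)(\gamma).
\]
The family of the $\eta$-terms $\tau^{R_{\beta,v}}$ lies in $V$ and has size at most $\kappa$. Hence $\psi$ is the value at $e$ of a term with support in $A_\eta$. By (i), for each $\gamma$ almost all the sets in this union equal $\tau(e)(\gamma)$, so $|\psi(\gamma)|<\kappa$. Thus $\psi$ is a $\kappa$-promise. Since $\eta$ has type $\kappa$, $\psi$ is the value at $e$ of an $\eta$-term. Lemma~\ref{lem:gen}(3) gives $\delta\geq\gamma_0$ such that, for $\gamma\geq\delta$ and all $(\beta,v)$,
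\[
\tau(e^{\beta,v})(\gamma)\subseteq\psi(\gamma)\subseteq e_\eta(\gamma)\subseteq e^{\beta,v}_\eta(\gamma).\qedhere
\]
\end{proof}

The claim yields $(*)_\Lambda$. So for all large $\beta$, the point $e^{\beta,v}$ satisfies $p$ for every $v<\nm\beta^+$. This proves (c).
\end{proof}

We can now count values, as in~\cite{CRS}.

\begin{corollary}\label{cor:good}
Let $\sigma$ be a term with support in $M$. Then $\PP$ forces: if $\sigma(\dot e)$ is an $x$-slalom, then $c^{\dot e}_\xi\notin^*\sigma(\dot e)$.
\end{corollary}

\begin{proof}
Suppose that $p$ forces that $\sigma(\dot e)$ is an $x$-slalom and that $c^{\dot e}_\xi(\gamma)\in\sigma(\dot e)(\gamma)$ for all $\gamma\geq\alpha$. Points that agree on $M$ give the same value to $\sigma$. Hence
\[
\Val(p,e,\beta)\subseteq\sigma(e)(\beta)
\]
for every generic $e$ satisfying $p$ and every $\beta\geq\alpha$. If $x=\kappa$ or $x\in W$, this contradicts Theorem~\ref{thm:link}(a) or (b). If $x=\partial$, Theorem~\ref{thm:link}(c) gives $\sigma(e)(\beta)=\kappa$ for all large $\beta$, so $\sigma(e)$ is not a $\partial$-slalom.
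\end{proof}

\section{Applications to the higher Cicho\'n diagram}\label{sec:app}

We first show that the poset of Section~\ref{sec:it} realizes its frame. The other theorems then follow by choosing frames.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $e$ be a generic point for $\PP$, work in $V[e]$, and fix $x\in W\cup\{\partial,\kappa\}$. By Lemma~\ref{lem:gen}(2) and~\ref{F1}, for each $\varphi\colon\kappa\to\mathcal P(\kappa)$ we can choose $z(\varphi)\in S$ and a term with value $\varphi$ and support in $M_x(z(\varphi))$. For $f\in\kappa^\kappa$, put $z(f):=z(\la\{f(\gamma)\}\mid\gamma<\kappa\ra)$.

If $z(f)\leq_xz$, then the term chosen for $f$ is an $\eta(z,x)$-term, by Lemma~\ref{lem:mem}(2). By Lemma~\ref{lem:gen}(3) and (4), $e_{\eta(z,x)}$ is an $x$-slalom and $f\in^*e_{\eta(z,x)}$. Hence $\Lc_x\leqT\la S,\leq_x\ra$.

For $w\in S$, let $\xi_w$ be the coordinate of $(w,\kappa)$. If $\varphi$ is an $x$-slalom and $w\not\leq_xz(\varphi)$, then $\xi_w\notin M_x(z(\varphi))$, so $c^e_{\xi_w}\notin^*\varphi$ by Corollary~\ref{cor:good}. Thus the maps $w\mapsto c^e_{\xi_w}$ and $\varphi\mapsto z(\varphi)$ witness $\la S,\leq_x\ra\leqT\Lc_x$.

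It remains to deal with $\Mk$, for which we take $x=\kappa$. Fix $t\colon\kappa\to\kappa$ in $V$ that takes every value unboundedly often. Let $\eta$ have type $\kappa$, and let $\tau$ be an $\eta$-term. Consider a condition $p$ with $\eta\in\dom p$, and let $\gamma:=\lh(s^p_\eta)$, which we can make as large as we like. Extend $p\re\eta$ to decide $\tau(\dot e)(\gamma)=a$ and $\tau^p_\eta(\dot e)(\gamma)=b$. If $a=\{i\}$, prolong the stem by $b\cup\{j\}$, where $j>\sup b$ and $t(j)=i$. By density, $t\circ c^e_\eta$ matches $f$ whenever $\tau(e)=\la\{f(\gamma)\}\mid\gamma<\kappa\ra$.

So $m_z:=t\circ c^e_{\eta(z,\kappa)}$ matches every $f$ with $z(f)\leq_\kappa z$. By Fact~\ref{fact:meager}(1) and (2),
\[
\cov(\Mk)\geq\bb(S,\leq_\kappa)=\bb_\kappa\quad\text{and}\quad\non(\Mk)\leq\dd(S,\leq_\kappa)=\dd_\kappa .
\]
Fact~\ref{fact:meager}(3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
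Let $\mathcal J$ be the set of the intervals $J_x$. Put
\begin{align*}
Y&:=\{(J,i)\mid J\in\mathcal J,\ i<\max J\},\qquad Y_x:=\{(J,i)\in Y\mid J\subseteq J_x\},\\
S&:=\bigl\{z\subseteq Y\bigm|\forall J\in\mathcal J\colon|\{(J',i)\in z\mid J'\supseteq J\}|<\min J\bigr\},
\end{align*}
and let $z\leq_xz'$ iff $z\cap Y_x\subseteq z'$. If $J_y\subseteq J_x$, then ${\leq_x}\subseteq{\leq_y}$. This gives~\ref{F2}. It also shows that ${\leq_h}\subsetneq{\leq_g}$ implies $J_g\subsetneq J_h$, so~\ref{F3} follows from (ii).

A union of fewer than $\theta_x$ sets of the form $z\cap Y_x$, with $z\in S$, belongs to $S$. Indeed, for $J\subseteq J_x$ the cardinal $\min J\geq\theta_x$ is regular, and for $J\supsetneq J_x$ there is nothing to count. On the other hand, each $z\in S$ is $\leq_x$-above fewer than $\theta_x$ of the singletons $\{(J_x,i)\}$, for $i<\lambda_x$. Hence~\ref{F1} holds, $\bb(S,\leq_x)=\theta_x$, and $\dd(S,\leq_x)\geq\lambda_x$.

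Every member of $S$ has size ${<}\theta_\kappa$, and $|Y_x|=\lambda_x$. The members of $S$ contained in $Y_x$ are $\leq_x$-cofinal, so $\dd(S,\leq_x)\leq\lambda_x^{<\theta_\kappa}=\lambda_x$. Now apply Theorem~\ref{thmA} and Fact~\ref{fact:pres}.
\end{proof}

The next lemma shows, in ZFC, that the stationarity requirement cannot be avoided.

\begin{lemma}\label{lem:zfc}
Let $h$ and $g_j$, for $j<\kappa$, be widths for which~\eqref{star} fails. Then $\bb_h\geq\min_{j<\kappa}\bb_{g_j}$.
\end{lemma}

\begin{proof}
Fix a club $C$ such that each $\alpha\in C$ has some $j_\alpha<\alpha$ with $g_{j_\alpha}(\alpha)\leq h(\alpha)$. Let $F\subseteq\kappa^\kappa$ have size ${<}\min_j\bb_{g_j}$, so $|F|<\bb_\kappa$. For a club $D$, write $\alpha^D:=\min(D\smallsetminus(\alpha+1))$.

\begin{claim}
For each club $D$ there are a club $D'\subseteq D$ and sets $\Phi(\alpha)\subseteq\kappa^{<\kappa}$ of size ${\leq}h(\alpha)$, for $\alpha\in D'$, such that each $f\in F$ satisfies $f\re\alpha^D\in\Phi(\alpha)$ for all large $\alpha\in D'$.
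\end{claim}

\begin{proof}
Identify $\kappa^{<\kappa}$ with $\kappa$. For each $j$, choose a $g_j$-slalom $\varphi_j$ and ordinals $n_f(j)$, for $f\in F$, such that $f\re\alpha^D\in\varphi_j(\alpha)$ for all $\alpha\geq n_f(j)$. Let $n\in\kappa^\kappa$ eventually dominate every $n_f$. Let $D'$ be the set of $\alpha\in C\cap D$ that are closed under $n$, and put $\Phi(\alpha):=\varphi_{j_\alpha}(\alpha)$. For $f\in F$, all large $\alpha\in D'$ are closed under $n_f$, and then $n_f(j_\alpha)<\alpha$.
\end{proof}

Let $D_0:=\kappa$, and apply the claim to $D_k$ to get $D_{k+1}$ and $\Phi_k$, for $k<\omega$. Define
\[
\varphi(\gamma):=\{s(\gamma)\mid k<\omega,\ \alpha\in D_{k+1}\cap(\gamma+1),\ s\in\Phi_k(\alpha),\ \gamma<\lh(s)\}.
\]
This is an $h$-slalom, since $h$ is non-decreasing and $h(\gamma)\geq\nm\gamma$.

Given $f\in F$, choose $\alpha^*\in\bigcap_kD_k$ such that $f\re\alpha^{D_k}\in\Phi_k(\alpha)$ for all $k$ and all $\alpha\in D_{k+1}\smallsetminus\alpha^*$. Let $\gamma\geq\alpha^*$. The ordinals $\alpha_k:=\max(D_k\cap(\gamma+1))\geq\alpha^*$ are non-increasing, so $\alpha_k=\alpha_{k+1}=:\alpha$ for some $k$. Then $\alpha\in D_{k+1}$ and $\alpha\leq\gamma<\alpha^{D_k}$. Hence $f(\gamma)\in\varphi(\gamma)$.
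\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Assume (1). Suppose that $\theta(h)<\theta(g_j)$ for all $j$ and that~\eqref{star} fails. Then~\eqref{star} still fails in the extension, where Lemma~\ref{lem:zfc} gives $\theta(h)\geq\min_j\theta(g_j)>\theta(h)$. This contradiction proves (2).

Assume (2). Let $W$ be the set of all widths, and let $\theta^*$ be regular and above all values of $\theta$. Apply Theorem~\ref{thmB} with $\theta_h:=\theta(h)$, $\theta_\partial=\theta_\kappa:=\theta^*$, and $\lambda_x:=2^{\theta^*}$ for all $x$.
\end{proof}

In the last proof we use widths that are small on a prescribed stationary set, a device from~\cite{vdV}.

\begin{proof}[Proof of Theorem~\ref{thmD}]
First add $\lambda$ Cohen subsets of $\kappa$ with ${<}\kappa$-support, and work in that extension. There $2^\kappa=\lambda^\kappa=\lambda$, and there is a $\diamondsuit_\kappa$-sequence $\la d_\alpha\mid\alpha<\kappa\ra$. By GCH in the ground model and the $\kappa^+$-cc, $[\mu]^{\leq\kappa}$ has cofinality $\mu$ under inclusion for each regular $\mu>\kappa$. If $\lambda$ was inaccessible, then also $\lambda^{<\lambda}=\lambda$.

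For $a\subseteq\kappa$ define the width
\[
h_a(\alpha):=\begin{cases}
\alpha&\text{if $\alpha$ is an uncountable cardinal and }a\cap\alpha=d_\alpha,\\
\nm\alpha^+&\text{otherwise.}
\end{cases}
\]
Suppose $a_j\neq a$ for all $j<\kappa$. For club many uncountable cardinals $\alpha$ we have $a_j\cap\alpha\neq a\cap\alpha$ for all $j<\alpha$. Stationarily many of them satisfy $a\cap\alpha=d_\alpha$, and then $h_a(\alpha)<h_{a_j}(\alpha)$ for all $j<\alpha$. So, for $W:=\{h_a\mid a\subseteq\kappa\}$, condition~\eqref{star} holds whenever $h,g_j\in W$ and all $g_j$ differ from $h$. Since $\lambda=\aleph_\lambda$, we can choose distinct regular cardinals $\mu_a$ with $\kappa<\mu_a<\lambda$, for $a\subseteq\kappa$.

For the first assertion let $S:=[\lambda]^{\leq\kappa}$. Put $z\leq_{h_a}z'$ iff $z\cap\mu_a\subseteq z'$, and define $\leq_\partial$ and $\leq_\kappa$ in the same way with $\kappa^+$ in place of $\mu_a$. This is a frame with $\dd(S,\leq_{h_a})=\mu_a$. By Theorem~\ref{thmA} and Fact~\ref{fact:pres}, its poset forces $\dd_{h_a}=\mu_a$ for all $a$.

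For the second assertion use the frame from the proof of Theorem~\ref{thmB}, with $\theta_{h_a}:=\mu_a$, $\theta_\partial=\theta_\kappa:=\lambda$, and $\lambda_x:=\lambda$ for all $x$. Its poset forces $\bb_{h_a}=\mu_a$ for all $a$.

In both cases $|\Lambda|=\lambda$, so $2^\kappa=\lambda$ is preserved by Lemma~\ref{lem:gen}. A two-step iteration of mild posets is mild, which completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

The linearity in~\ref{F2} was used in Lemma~\ref{lem:repair}(4), to compute the repairs inside the memory of a wide coordinate. It is the reason why the intervals in Theorem~\ref{thmB} are nested.

\begin{question}
Is it consistent that $\bb_g<\bb_h$ and $\dd_g<\dd_h$ for two widths $g$ and $h$?
\end{question}

Theorem~\ref{thmB} gives a sufficient condition for an assignment of values to the $\dd_h$ to be realized. We have not proved a matching necessary condition.

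\begin{question}
What is the analogue of Theorem~\ref{thmC} for the cardinals $\dd_h$?
\end{question}

\end{document}
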